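\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\P{\mathbb P}
\def\cp{\mathbb{CP}^2}
\def\cpb{\overline{\mathbb{CP}^2}}
\newcommand{\Mod}{\operatorname{Mod}}

\begin{document}

\title{Genus-two Lefschetz fibrations on rational and ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lefschetz fibrations, monodromy factorizations, rational and ruled surfaces, pseudoholomorphic spheres}

\begin{abstract}
We classify the genus-two Lefschetz fibrations over $S^2$ whose total space is a rational or ruled surface. There are exactly seven, and all of them are holomorphic. In particular, the identity in the genus-two mapping class group has only one positive factorization of length seven, and only one of length eight, up to Hurwitz moves and conjugation.

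We deduce that the genus-two Lefschetz pencils on these surfaces are holomorphic and finite in number.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
By a theorem of Moishezon \cite{Mo}, a Lefschetz fibration (LF) of genus one over $S^2$ is holomorphic and is determined by the number of its singular fibres. In genus two, Siebert and Tian \cite{ST2} proved holomorphicity when there are no reducible fibres and the monodromy is transitive on the six Weierstrass points. With reducible fibres, holomorphicity can fail \cite{OS}, and the classification has been open even for the smallest examples. Sato \cite{Sa} determined the total space of a genus-two LF with seven singular fibres, which is the least possible number. Recently Huang \cite{Hu} showed that three known LFs of this size, due to Xiao \cite{X}, Baykur and Korkmaz \cite{BK}, and Hamada, are isomorphic to one another.

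On blown-up ruled surfaces, Baykur \cite[Remark 3.5]{Ba} asked whether Matsumoto's fibration \cite{Ma} and its analogues in higher even genus are unique up to fibred Luttinger surgery. Lee and Serv\'an \cite{LS} found infinitely many non-isomorphic LFs on one such surface in every even genus $g\ge4$. Our main result is a complete classification in genus two, for all rational and ruled surfaces (see Section~\ref{conventions} for conventions).

\begin{Thm}\label{main}
Up to isomorphism, there are exactly seven genus-two LFs whose total space is rational or ruled. They are listed in Table~\ref{tab:list}, and all of them are holomorphic.
\end{Thm}

\begin{table}[h!]
\caption{The seven fibrations. The last column gives the sizes of the monodromy orbits on the Weierstrass points.}\label{tab:list}
\begin{tabular}{llll}
\toprule
Case & Type $(n,s)$ & Total space & Orbits\\
\midrule
I & $(20,0)$ & $\cp\#13\cpb$ & $6$\\
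II & $(18,1)$ & $\cp\#12\cpb$ & $6$\\
III & $(16,2)$ & $\cp\#11\cpb$ & $6$\\
III$'$ & $(16,2)$ & $\cp\#11\cpb$ & $5+1$\\
IV & $(14,3)$ & $\cp\#10\cpb$ & $6$\\
V & $(6,2)$ & $(T^2\times S^2)\#4\cpb$ & $2+2+2$\\
VI & $(4,3)$ & $(T^2\times S^2)\#3\cpb$ & $3+1+1+1$\\
\bottomrule
\end{tabular}
\end{table}

Examples of all these types $(n,s)$ were known (see \cite{X,Ma,EG}), and uniqueness in Case I follows from \cite{ST2}. What is new is the classification in the presence of reducible fibres. Case V answers Baykur's question affirmatively in genus two, with no surgery needed. Cases III and III$'$ are non-isomorphic genus-two LFs on the same rational surface. According to \cite{LS}, the smallest genus previously known for non-isomorphic LFs on one manifold was three.

\subsection{Numerical characterization and classification of pencils}
The proof uses much less than the diffeomorphism type of the total space.

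\begin{Thm}\label{numerical}
Let $f\colon X\to S^2$ be a genus-two LF of type $(n,s)$. Assume that either
\begin{enumerate}
\item $n+2s=10$, or
\item $n+2s=20$, $s\le3$ and $H_1(X;\Z/2)=0$.
\end{enumerate}
Then $f$ is isomorphic to one of the fibrations in Table~\ref{tab:list}.
\end{Thm}

\begin{Cor}\label{short}
Up to Hurwitz moves and conjugation, the identity in $\Mod(\Sigma_2)$ has exactly one factorization into seven positive Dehn twists, and exactly one into eight.
\end{Cor}

\begin{Cor}\label{exotic}
A simply connected $4$-manifold with $b_2^+=1$ and $b_2^-\ge10$ that carries a genus-two LF is diffeomorphic to $\cp\#k\cpb$ with $10\le k\le13$.
\end{Cor}

The bounds $s\le3$ and $b_2^-\ge10$ are sharp, since there is a genus-two LF of type $(12,4)$ on an exotic $\cp\#9\cpb$ \cite{BK}.

\begin{Thm}\label{pencils}
Every genus-two Lefschetz pencil on a rational or ruled surface is holomorphic, and there are finitely many such pencils up to isomorphism. This applies, in particular, to all genus-two pencils with at least three base points.
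\end{Thm}

Our strategy is as follows. The hyperelliptic quotient of $f$ is a rational surface $Y$ with a ruling and a symplectic branch curve $D$. The curve $D$ has degree six over the base, and we do not attempt to simplify its braid monodromy. Instead, we make $D$ pseudoholomorphic and find a second pseudoholomorphic ruling of $Y$, over which $D$ is much simpler. The second ruling determines $(Y,D)$ up to deformation, and the first ruling survives the deformation. The double cover model goes back to Horikawa \cite{Ho}. The method of reducing a symplectic configuration to a standard one by blow-downs originates with McDuff \cite{Mc}; see \cite{GS} for a systematic account.

\subsection{Conventions and terminology}\label{conventions}
All LFs have base $S^2$, are relatively minimal, and have at least one singular fibre. Each singular fibre has exactly one node. A genus-two LF has \emph{type} $(n,s)$ if it has $n$ irreducible and $s$ reducible singular fibres. An \emph{isomorphism} of LFs is a compatible pair of orientation-preserving diffeomorphisms of the total spaces and of the bases. An LF is \emph{holomorphic} if it is isomorphic to a holomorphic fibration of a complex surface over $\P^1$.

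A $4$-manifold is \emph{rational or ruled} if it is diffeomorphic to a blow-up of $\cp$ or of an $S^2$-bundle over a closed oriented surface. We identify a Lefschetz pencil with the LF obtained by blowing up its base points, together with the resulting disjoint sections of square $-1$. This LF is required to satisfy the conventions above; in particular, no fibre has a spherical component.

We denote canonical classes by $K$, and a positive area form on $S^2$ by $\tau$. We use the same letter for a surface and its homology class. For $J$-holomorphic curves in dimension four we refer to \cite{W}.

\section{Preliminaries}

\subsection{Monodromy and numerical invariants}\label{invariants}
Genus-two LFs up to isomorphism correspond to positive factorizations of $1\in\Mod(\Sigma_2)$ up to Hurwitz moves and conjugation \cite{Ma}. The quotient of $\Mod(\Sigma_2)$ by the central hyperelliptic involution $\iota$ is the mapping class group $\Mod(S^2,6)$ of a sphere with six marked points \cite{BH}. A nonseparating Dehn twist maps to a half-twist. A separating one maps to the square of the twist about a curve that splits the points into two triples. Since $\iota t_c$ is never a Dehn twist, each twist is determined by its image. Hence two LFs are isomorphic as soon as their factorizations become equivalent in $\Mod(S^2,6)$.

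For an LF $f\colon X\to S^2$ of type $(n,s)$, the number
\[\lambda=(n+2s)/10\]
is a positive integer, $\chi(X)=n+s-4$, and $\sigma(X)=-(3n+s)/5$; see \cite{Ma}. Therefore
\begin{equation}\label{chern}
\tfrac14(\chi(X)+\sigma(X))=\lambda-1,\qquad K_X^2=2\lambda+s-8.
\end{equation}

\subsection{Branch pairs}\label{pairs}
Let $\widehat X$ be the blow-up of $X$ at the $s$ nodes of the reducible fibres. By \cite{Fu,ST1}, $\widehat X$ is a double cover of a manifold $Y$ with a fibration $p\colon Y\to S^2$ by spheres, branched along a smooth surface
\[D=B\sqcup C_1\sqcup\dots\sqcup C_s .\]
These data have the following structure.
\begin{itemize}
\item The fibration $p$ has $s$ singular fibres. Each is a chain $E_i+C_i+E_i'$ of spheres of squares $-1,-2,-1$.
\item The surface $B$ has degree six over $S^2$. It meets each of $E_i$, $E_i'$ transversally in three points, and is simply tangent to $n$ distinct smooth fibres.
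\item Near these $n+s$ fibres, $(Y,p,D)$ has holomorphic local models. Elsewhere $B$ is positively transverse to the fibres.
\item The monodromy of $(p,B)$ in $\Mod(S^2,6)$ is the image of that of $f$.
\end{itemize}
We call $(Y,D)$ the \emph{branch pair} of $f$. The components of $B$ correspond to the monodromy orbits on the Weierstrass points.

Contracting all $E_i,E_i'$ turns $p$ into an $S^2$-bundle. So $Y$ is a blown-up Hirzebruch surface, with $p$ holomorphic and with the given models near the singular fibres of $p$. Let $\omega_0$ be a K\"ahler form on it. Choose an almost complex structure $J_f$ that agrees with the local models, makes $p$ holomorphic and preserves $TB$. For large $m$ it is tamed by $\omega=\omega_0+m\,p^*\tau$. We always equip $Y$ with this form.

Let $F$ be the fibre class and put $E=\sum_i(E_i+E_i')$. Let $H\in H_2(Y;\Q)$ be the class orthogonal to all $E_i,E_i'$ with $H^2=0$ and $H\cdot F=1$. Exactly one of $H$ and $H+F/2$ is integral, and
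\[K=-2H-2F+E,\qquad C_i=F-E_i-E_i'.\]
We have $B=6H+bF-3E$ for some $b$. The adjunction and Riemann--Hurwitz formulas give $B^2+K\cdot B=-\chi(B)=n-12$, so
\begin{equation}\label{classB}
B=6H+(\lambda+s)F-3E.
\end{equation}
The class $D=6H+(\lambda+2s)F-4E$ of the branch locus is divisible by two. Hence
\begin{equation}\label{parity}
H+\tfrac\lambda2F\in H_2(Y;\Z).
\end{equation}
If $\lambda=1$, we write $L=H+F/2$, so that $L^2=L\cdot F=1$.

\subsection{Configurations and pseudoholomorphic spheres}\label{spheres}
In this subsection $(Y,\omega)$ is any rational symplectic $4$-manifold with $b_2\le8$. A \emph{configuration} in $Y$ is a finite union $D$ of closed connected embedded surfaces $D_j$ that has only transverse double points and is $J$-holomorphic for some $\omega$-tame $J$. Such $J$ are called \emph{adapted}, and they form a connected space. Two configurations are \emph{deformation equivalent} if, after an identification by a diffeomorphism of pairs, they are joined by a path $(\omega_t,J_t)$ with $J_t$ adapted.

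Call $e\in H_2(Y)$ an \emph{exceptional class} if $e^2=K\cdot e=-1$, and $R\in H_2(Y)$ a \emph{ruling class} if $R^2=0$ and $K\cdot R=-2$. Ruling classes are primitive, because $K$ is characteristic. We use three standard facts.

\smallskip
(a) The form $\omega$ is deformation equivalent to a K\"ahler form on a del Pezzo surface \cite{LM,LL}. So exceptional and ruling classes have genus-zero Gromov--Witten invariant $1$. For every tame $J$ they are represented by stable $J$-spheres, which for a ruling class can be taken through any given point. For generic $J$ they have embedded representatives. Embedded representatives are automatically transversal, and those of a ruling class foliate an open set \cite{Mc,W}.

\smallskip
(b) Call an adapted $J$ \emph{regular} if $K\cdot Z\le-1$ for every simple $J$-sphere $Z\not\subset D$. Generic adapted structures are regular. So are all interior points of a generic path, since the indices of spheres are even. Each order of tangency to $D$ lowers the index by two \cite[\S6]{CM}. Thus, for generic structures and along generic paths, embedded exceptional spheres not in $D$ are transverse to its components. Likewise, an embedded sphere in a ruling class that is not in $D$ has at most one tangency with them, and this tangency is simple.

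\smallskip
(c) Suppose that an exceptional sphere meets the other components of a configuration transversally in at most two distinct points. Then it can be blown down, and this gives a configuration. Conversely, the deformation class of a blow-up depends only on the deformation class of the configuration together with the blown-up point. Here the point may move in the complement of $D$, or along the smooth part of a component, or it may stay at a double point. See \cite{Mc} and \cite[\S3]{GS}.

\begin{Lem}\label{existence}
Let $J$ be a regular adapted structure.
\begin{enumerate}
\item An exceptional class $e$ with $e\cdot D_j\ge0$ for all $j$ is represented by a unique stable $J$-sphere, and this sphere is embedded.
\item If $R$ is a ruling class with $R\cdot D_j\ge0$ for all $j$, then every component of a stable $J$-sphere of class $R$ is orthogonal to $R$. If moreover $b_2(Y)=2$, the $J$-spheres of class $R$ are the fibres of a smooth $S^2$-bundle $Y\to S^2$.
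\end{enumerate}
\end{Lem}

\begin{proof}
Let $Z\not\subset D$ be a simple $J$-sphere. By adjunction, $Z^2\ge-2-K\cdot Z\ge-1$, and if $Z^2=-1$ then $Z$ is embedded and exceptional. If $Z^2\ge0$, then $Z$ meets all $J$-curves nonnegatively, so $Z\cdot e\ge0$ and $Z\cdot R\ge0$ by (a). The same inequalities hold if $Z$ is exceptional and $Z\ne e$ in homology, because the classes concerned have distinct embedded representatives for a generic structure.

Since $e^2<0$, some component of a stable sphere of class $e$ meets $e$ negatively. By the above, this component has class $e$. It carries all the area, so it is the whole curve. Uniqueness follows from $e^2<0$.

All components of a stable sphere of class $R$ meet $R$ nonnegatively, and $R^2=0$. So they are orthogonal to $R$. If $b_2=2$, they are then positive multiples of $R$. Hence there is only one, and it is simple and embedded. These spheres foliate $Y$ by (a).
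\end{proof}

\subsection{Recovering the fibration from its branch pair}
The next proposition allows us to forget the map $p$.

\begin{Prop}\label{recover}
Let $f$ and $f'$ be genus-two LFs of the same type, with $s\le3$. Suppose that their branch pairs are deformation equivalent through a diffeomorphism that respects the classes $H,F,E_i,E_i'$. Then $f$ and $f'$ are isomorphic.
\end{Prop}

\begin{proof}
Identify the two pairs. Choose a path $(\omega_t,J_t)$ from $J_0=J_f$ to $J_1=J_{f'}$ that is generic for $0<t<1$. For $t=0,1$, the curves of class $F$ are the fibres of the two given fibrations.

Let $0<t<1$. By Lemma~\ref{existence}(1), the classes $E_i$ and $E_i'$ are represented by embedded $J_t$-spheres. Together with $C_i$ they form a chain $\Gamma_i(t)$ of class $F$, and these chains are pairwise disjoint. Let $Z$ be a component of a stable $J_t$-sphere of class $F$. Then $Z\cdot F=0$ by Lemma~\ref{existence}(2). So $Z$ either lies in one of the chains or is disjoint from all of them. In the second case $Z$ is orthogonal to $F$ and to all $E_i,E_i'$, and hence is a positive multiple of $F$. It follows that every stable sphere of class $F$ is either embedded or one of the $\Gamma_i(t)$.

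By (a), these curves partition $Y$, and by compactness and automatic transversality they depend continuously on $t\in[0,1]$. By (b), $B$ is transverse to the chains. The leaf spaces $S_t$ therefore form a continuous family of closed oriented surfaces, where a chart near $\Gamma_i(t)$ is given by a small disc in $B$ that crosses it. Since $S_0=S^2$, they are all spheres.

The maps $B\to S_t$ form a continuous family of six-sheeted branched coverings. By (b), they have only simple branch points, lying on distinct smooth leaves, and by the Riemann--Hurwitz formula there are $n$ of these. Thus $n+s$ special points move in $S_t$ without collisions. Over their complement we have a continuous family of bundles whose fibre is a sphere with six marked points. Consequently the factorizations in $\Mod(S^2,6)$ for $t=0$ and $t=1$ differ by Hurwitz moves and a conjugation. We conclude by Section~\ref{invariants}.
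\end{proof}

\section{Homology classes of branch curves}

\subsection{Components of small degree}
If $B$ is disconnected, it has a component of degree at most three over $S^2$. We call components of degrees $1$, $2$, $3$ \emph{sections}, \emph{bisections} and \emph{trisections}. A section meets exactly one of $E_i$ and $E_i'$. Two sections \emph{agree at $i$} if they meet the same one.

\begin{Lem}\label{components}
Let $Z$ be a component of $B$.
\begin{enumerate}
\item If $Z$ is a section, then $s+\lambda\equiv0\pmod 4$, and the coefficient of $F$ in $Z$ is $(s-\lambda)/4$. Two sections agree at exactly $(s-\lambda)/2$ indices.
\item If $Z$ is a bisection, then $s\ge\lambda+1$. If $s=\lambda+1$, then $Z$ is a sphere of class $2H+F-E$. If $s=\lambda+2$, then $Z$ is a torus.
\item If $Z$ is a trisection, then $s\ge3\lambda$.
\end{enumerate}
\end{Lem}

\begin{proof}
Write $Z=aH+bF-\sum(m_iE_i+m_i'E_i')$, where $a$ is the degree. Since $Z\cdot C_i=0$, we have $m_i+m_i'=a$. Put $Q=\sum(m_i-m_i')^2$. As $Z$ is disjoint from the rest of $B$, we have $Z^2=Z\cdot B$. By \eqref{classB} this reads
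\begin{equation}\label{disjoint}
2ab-\tfrac12(sa^2+Q)=6b+a(\lambda-2s).
\end{equation}

If $a=1$, then $Q=s$ and $b=(s-\lambda)/4$. By \eqref{parity}, $b-\lambda/2$ is an integer, which gives the congruence. Two sections that agree at $k$ indices have intersection number $2b-k$, and this must be zero.

If $a=2$, then $Q$ is divisible by $4$ and $b=s-\lambda-Q/4$. The number of branch points of $Z\to S^2$ is
\[4+Z^2+K\cdot Z=2(s-\lambda)-Q.\]
It is at least $2$, because $Z$ is connected. So $s\ge\lambda+1$, and $Q=0$ if $s\le\lambda+2$. This gives (2).

If $a=3$, then \eqref{disjoint} gives $Q=3s-6\lambda$. All the differences $m_i-m_i'$ are odd, so $Q\ge s$.
\end{proof}

\subsection{The case $\lambda=2$}

\begin{Prop}\label{lambda2}
Suppose that $\lambda=2$, $s\le3$ and $H_1(X;\Z/2)=0$. Then, after a relabelling of the $E_i,E_i'$, one of the following holds.
\begin{itemize}
\item Cases I, II, III, IV: $B$ is connected, and $s=0,1,2,3$ respectively.
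\item Case III$'$: $s=2$, and $B$ has two components, a section $A=H-E_1-E_2$ and a surface $B'=B-A$.
\end{itemize}
\end{Prop}

\begin{proof}
No nonempty proper union of components of $D$ is divisible by two in $H_2(Y)$. Indeed, the double cover of $Y$ branched along such a union would pull back to a connected unbranched double cover of $\widehat X$.

By Lemma~\ref{components}, there are no trisections, bisections occur only for $s=3$, and sections only for $s=2$. If $Z$ is a bisection, then $Z+C_1+C_2+C_3=2H+4F-2E$ is even, which is impossible. If $s=2$, two sections $A,A'$ agree at no index. Then $A+A'+C_1+C_2=2H+2F-2E$ is even, which is again impossible. So there is at most one section. The rest of $B$ has no component of degree at most three, and hence is connected.
\end{proof}

\subsection{The case $\lambda=1$}

\begin{Prop}\label{lambda1}
Suppose that $\lambda=1$. Then, after a relabelling, one of the following holds.
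\begin{itemize}
\item Case V: $s=2$, and $B$ consists of three spheres of class $2L-E$.
\item Case VI: $s=3$, and $B$ consists of four spheres, of classes
\[A_i=L-E_i'-E_j-E_k\quad(\{i,j,k\}=\{1,2,3\}),\]
\[T=3L+F-\textstyle\sum_i(E_i+2E_i').\]
\end{itemize}
\end{Prop}

\begin{proof}
Here $s\le5$ and $\chi(B)=12-n=2+2s$, so $B$ has at least $s+1$ components. By Lemma~\ref{components}, sections occur only for $s=3$.

For $s\le1$, the same lemma shows that $B$ is connected, which excludes $s=1$. If $s=0$, then $B$ is a connected $J_f$-curve with $B^2=12>0$. It meets the exceptional class $L-F$ in $-2$, contradicting (a). If $s=4$ or $5$, then $B$ has at least five components, so one is a section, a contradiction. If $s=2$, the components must be three bisections, and we are in Case V.

Let $s=3$. Then $\chi(B)=8$ and bisections are tori. So the degrees of the components are $(1,1,1,3)$ or $(1,1,1,1,2)$. Any two sections agree at exactly one index.

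Suppose that there are four sections. There are six agreements in all, and each index accounts for at least two. Hence each index splits the sections into two pairs, and the three splittings are different. Forget the bisection. The monodromy factorization becomes a relation
\[t_a^2\,t_b^2\,t_c^2=1\]
in the pure mapping class group of a sphere with four marked points, where the curves $a,b,c$ realize the three splittings. This group is the level-two subgroup of $PSL_2(\Z)$, and the square of a Dehn twist is conjugate in $PSL_2(\Z)$ to $\left(\begin{smallmatrix}1&4\\0&1\end{smallmatrix}\right)$. As $a$ and $b$ are not isotopic, $t_a^2t_b^2$ has trace $\pm(2-16k^2)$ for an integer $k\ne0$. But $t_c^{-2}$ has trace $\pm2$, a contradiction.

So there are three sections and a trisection $T$, which is a sphere since $\chi(B)=8$. If all three sections agreed at one index, two of them would agree at another one as well. Hence the three pairs agree at three different indices. Number the sections so that $A_j$ and $A_k$ agree at $i$, and let $E_i$ be the sphere that they both meet. This gives the stated classes $A_i$, and $T=B-A_1-A_2-A_3$.
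\end{proof}

\section{Straightening branch curves}

\subsection{The second ruling}\label{second}
In each of the seven cases, Table~\ref{tab:blowdown} gives a ruling class $R$ and several pairwise orthogonal exceptional classes. These classes are orthogonal to $R$, and each has intersection number $0$ or $1$ with every component of $D$. By Lemma~\ref{existence}(1), for a regular adapted $J$ they are represented by disjoint embedded spheres transverse to $D$. We blow these spheres down. In Cases III$'$, V and VI we then blow down the indicated spheres $C_i$, which have become exceptional.

\begin{table}[h!]
\caption{The second ruling and the spheres to be blown down.}\label{tab:blowdown}
\small
\begin{tabular}{llll}
\toprule
Case & $R$ & Exceptional classes & Then\\
\midrule
I & $H$ & none & \\
II & $H$ & $H-E_1,\ H-E_1'$ & \\
III & $2H+F-E$ & $H-E_i,\ H-E_i'$ & \\
III$'$ & $H+F-E_1'-E_2'$ & $H-E_1',\ H-E_2'$ & $C_1,C_2$\\
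IV & $4H+3F-2E$ & $2H+F-E+E_i,\ 2H+F-E+E_i'$ & \\
V & $2L-E$ & $L-F,\ L-E_1-E_2,\ L-E_1-E_2'$ & $C_1$\\
VI & $T$ & $L-E_j'-E_k'\quad(j<k)$ & $C_1,C_2,C_3$\\
\bottomrule
\end{tabular}
\end{table}

In every case $2s$ spheres are contracted. We obtain a configuration in a rational manifold $M$ with $b_2(M)=2$, in which $R$ is a ruling class. From now on, the words section, bisection, trisection and \emph{fibre} refer to $R$. The intersection numbers give the following descriptions.

\smallskip
\emph{Cases I, III, IV.} We have $R\cdot B=2$. Each contracted sphere meets $B$ and one $C_i$, and each $C_i$ meets two contracted spheres. So the configuration in $M$ consists of a smooth connected bisection $\overline B$ of genus $5-s$ and $s$ fibres transverse to it. The pair $(Y,D)$ is recovered by blowing up the $2s$ double points.

\smallskip
\emph{Case II.} The contracted spheres miss $D$. The configuration in $M$ consists of the section $C_1$, of square $-2$, and a disjoint smooth trisection $\overline B$. The pair $(Y,D)$ is recovered by blowing up two points of the complement.

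\smallskip
\emph{Case III$'$.} The sphere $H-E_2'$ meets only $B'$ and $C_1$, and the sphere $H-E_1'$ meets only $B'$ and $C_2$. The configuration in $M$ consists of the section $A$, of square $-2$, and a disjoint smooth trisection $\overline B$. The pair $(Y,D)$ is recovered by blowing up two points of $\overline B$, and then the two resulting double points.

\smallskip
\emph{Case V.} The sphere $L-F$ meets only $C_1$ and $C_2$, and the other two spheres miss $D$. The configuration in $M$ consists of four fibres, namely the images of $C_2$ and of the components of $B$. The pair $(Y,D)$ is recovered by blowing up a point on the first fibre, the resulting double point, and two points of the complement.

\smallskip
\emph{Case VI.} The sphere $L-E_j'-E_k'$ meets only $A_i$ and $C_i$, where $\{i,j,k\}=\{1,2,3\}$. The configuration in $M$ consists of four fibres, the images of $A_1,A_2,A_3,T$. The pair $(Y,D)$ is recovered by blowing up a point on each of the first three fibres, and then the three resulting double points.

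\subsection{Uniqueness of the contracted configuration}

\begin{Lem}\label{unique-M}
In each of the seven cases, any two of the configurations obtained in Section~\ref{second} are deformation equivalent, through a diffeomorphism that respects $R$ and the labels of the components and of the double points.
\end{Lem}

\begin{proof}
The intersection form of $M$ is determined by the case. Hence so is $(M,\omega,R)$ up to deformation, and $\omega$ is a K\"ahler form \cite{LM}. We first treat the components that are not fibres. In Cases V and VI there are none.

\emph{Cases I, III, IV.} We use \cite[Theorem B and Remark 0.1]{ST2}. It states that a connected symplectic surface of degree at most seven in a K\"ahler $S^2$-bundle over $S^2$ is symplectically isotopic to a holomorphic curve. If the surface has positive first Chern number, the complex structure can be taken to be that of $\P^1\times\P^1$ or of the first Hirzebruch surface. This applies to $\overline B$, for which $-K\cdot\overline B=16-2s$. The smooth members of a complete linear system form a connected set, so $(M,\overline B)$ is unique up to deformation.

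\emph{Cases II, III$'$.} Take a generic adapted $J$, and let $q\colon M\to S^2$ be the ruling given by Lemma~\ref{existence}(2). The trisection $\overline B$ has genus $4$. By (b), it is simply tangent to twelve distinct fibres. After a $C^1$-small isotopy, it has the equation $z=w^2$ near each tangency, in coordinates with $q(z,w)=z$.

Since $\overline B$ misses a section of square $-2$, its braid monodromy is a factorization of $(\sigma_1\sigma_2)^6$ into twelve half-twists in the braid group on three strands. Half-twists are determined by their images in $SL_2(\Z)$. So Moishezon's classification of elliptic LFs \cite{Mo} shows that this factorization is unique up to Hurwitz moves and conjugation. The braid monodromy determines the trisection and the section up to a fibre-preserving diffeomorphism of $M$ \cite{KK}.

We may therefore assume that the two configurations and their rulings $q$ coincide. It remains to join their symplectic forms $\omega$ and $\omega'$. Both are positive on the fibres and on the configuration. The form $q^*\tau$ is nonnegative on the configuration. Thus $\omega+m\,q^*\tau$ and $\omega'+m\,q^*\tau$ are symplectic and positive on the configuration for all $m\ge0$. For large $m$, the same holds for
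\[(1-t)\omega+t\omega'+m\,q^*\tau,\qquad 0\le t\le1.\]
This gives the required deformation.

\emph{Adding the fibres.} This is needed in Cases III--VI, other than III$'$. Along the deformation found so far, choose a generic path $J_t$ whose endpoints are adapted to the two full configurations. There is a ruling of class $R$ for every $t$. In the interior of the path this is Lemma~\ref{existence}(2), and at the endpoints it holds because $R$ has an embedded holomorphic representative \cite{Mc}.

In Cases V and VI, we join the two ordered sets of four fibres by moving four distinct points in the base. In Cases III and IV, the $s$ fibres and their labelled double points are specified by $s$ points of $\overline B$ that lie on distinct fibres transverse to $\overline B$. Since $\overline B$ is connected and the excluded conditions have real codimension two, these points can also be moved from one position to the other.
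\end{proof}

\subsection{Uniqueness of the branch pair}

\begin{Prop}\label{unique}
Any two genus-two LFs that fall under the same case of Proposition~\ref{lambda2} or Proposition~\ref{lambda1} are isomorphic.
\end{Prop}

\begin{proof}
By Lemma~\ref{unique-M}, their contracted configurations are deformation equivalent. Each centre of a blow-up in Section~\ref{second} is a labelled double point, or varies in the smooth part of a given component, or varies in the complement. The last two sets are connected. So by (c) the two branch pairs are deformation equivalent.

The resulting diffeomorphism respects $K$, $R$ and the $2s$ contracted classes. These span $H_2(Y;\Q)$, so it also respects $H,F,E_i,E_i'$. Now apply Proposition~\ref{recover}.
\end{proof}

\section{Holomorphic models}

\subsection{Rational total spaces}

\begin{Prop}\label{models2}
Each of Cases I, II, III, III$'$, IV is realized by a holomorphic LF on $\cp\#(13-s)\cpb$.
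\end{Prop}

\begin{proof}
Let $\Theta\subset\P^1\times\P^1$ be a very general smooth curve of class $2H+2F$. Take $s$ very general fibres of class $F$, and let $x_i,x_i'$ be their intersection points with $\Theta$. In Case III$'$, impose the condition that $x_1$ and $x_2$ lie on one curve of class $H$. Let $Y$ be the blow-up at these $2s$ points.

The class $-K$ is represented by the proper transform of $\Theta$, so it is nef and big. The kernel of $\operatorname{Pic}Y\to\operatorname{Pic}\Theta$ is spanned by the $C_i$ and, in Case III$'$, by $A$. Hence these are the only curves of square less than $-1$. It follows that the class $R$ of Table~\ref{tab:blowdown} is nef.

Let $N$ be the class \eqref{classB}, or its difference with $A$ in Case III$'$. Then:
\[
\begin{array}{lll}
\text{I:} & N=-K+4H, & N-F-K=8H+3F;\\
\text{II:} & N=3(C_1+2H), & N-F-K=4(C_1+2H);\\
\text{III:} & N=-K+2R, & N-F-K=4R+F;\\
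\text{III$'$:} & N=-K+A+2R, & N-F-A-K=2A+4R+F;\\
\text{IV:} & N=-K+R, & N-F-K=2R.
\end{array}
\]
In each case $N$ is nef and big, and $-K\cdot N\ge4$. So $|N|$ has no base points \cite[Theorem III.1]{Ha}. A general member is smooth, connected, transverse to all $E_i,E_i'$, and disjoint from the $(-2)$-curves.

We claim that $h^1(N-F)\le1$. In the first four rows, the class in the last column is nef and big. Kawamata--Viehweg vanishing gives $h^1(N-F)=0$, where in Case III$'$ we also use $(N-F)\cdot A=-1$. In Case IV, $h^1(N-F)=h^1(-2R)=1$.

Thus the restrictions of $H^0(N)$ to a smooth fibre of class $F$ form a subspace of codimension at most one in the space of binary forms of degree $N\cdot F$. The forms with a triple root, and the forms with two double roots, make up two irreducible cones of codimension two. Neither cone lies in a hyperplane, since each is invariant under $GL_2$. So each fibre excludes a subset of codimension at least two in $H^0(N)$. A general member of $|N|$ therefore has at most one tangency with each smooth fibre, and that tangency is simple.

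Let $D$ be the union of this member and all the $(-2)$-curves. Take the double cover of $Y$ branched along $D$, and contract the $(-1)$-curves over the $C_i$. We obtain a holomorphic LF $X\to\P^1$ of the required type, with the required components of $B$.

In Cases I, III, IV, a general curve of class $R$ meets $D$ twice, so it lifts to a rational curve of square zero. Since $\chi(\mathcal O_X)=1$ by \eqref{chern}, $X$ is rational. In Cases II and III$'$, $X$ is birational to the double cover of the second Hirzebruch surface branched along its negative section and a disjoint smooth trisection. This is a rational elliptic surface. Finally, $K_X^2=s-4$ determines the diffeomorphism type.
\end{proof}

\subsection{Irrational total spaces}

\begin{Prop}\label{models1}
Cases V and VI are realized by holomorphic LFs, on the manifolds indicated in Table~\ref{tab:list}.
\end{Prop}

\begin{proof}
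Xiao's holomorphic fibration \cite{X} has type $(4,3)$, and its total space is $(T^2\times S^2)\#3\cpb$; see \cite{Sa,BK,Hu}.

For Case V, take four general points $x_1,x_1',x_2,x_2'\in\P^2$, and let $o$ be the intersection of the lines $x_1x_1'$ and $x_2x_2'$. Blow up these five points and project from $o$. Let $B$ be the proper transform of three general conics through the four points. Each conic is simply tangent to two lines through $o$. The six lines are distinct, because the three conics have the same polar line with respect to $o$ and meet it in disjoint pairs. The double cover branched along $B+C_1+C_2$ gives a holomorphic LF of type $(6,2)$. By Propositions~\ref{lambda1} and \ref{unique}, it is isomorphic to Matsumoto's fibration, whose total space is $(T^2\times S^2)\#4\cpb$ \cite{Ma}.
\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{numerical} and its corollaries}
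By Propositions~\ref{lambda2} and \ref{lambda1}, $f$ falls under one of the seven cases. By Proposition~\ref{unique}, it is isomorphic to the corresponding model from Proposition~\ref{models2} or \ref{models1}.

If $n+s$ is $7$ or $8$, then $n+2s\le16$, so $n+2s=10$. This gives Corollary~\ref{short}. Under the assumptions of Corollary~\ref{exotic}, formula \eqref{chern} gives $\lambda=2$ and $s-4=9-b_2^-<0$, so Theorem~\ref{numerical}(2) applies.
\qed

\subsection{Proof of Theorem \ref{main}}
Let $X$ be rational or ruled, with $b_1(X)=2h$. By \eqref{chern}, $1-h=\lambda-1\ge0$. If $h=1$, then $\lambda=1$ and Theorem~\ref{numerical}(1) applies.

If $h=0$, then $\lambda=2$ and $X$ is simply connected, so we only need to show that $s\le3$. Equip $X$ with a symplectic form $\Omega$ for which the fibre $\Phi$ of $f$ is symplectic \cite{GoS}. Then $\Phi^2=0$ and $K_X\cdot\Phi=2$. The form $\Omega$ is deformation equivalent to a K\"ahler form on a rational surface \cite{LL}. So there is a class $\ell$ with $\ell^2>0$, $\Omega\cdot\ell>0$ and $K_X\cdot\ell<0$. If $s\ge4$, then $K_X^2\ge0$. In that case both $-K_X$ and $\Phi$ lie in the closure of the component of the positive cone that contains $\Omega$. Since $b_2^+=1$, this gives $K_X\cdot\Phi\le0$, a contradiction.

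The seven fibrations exist and are holomorphic by Propositions~\ref{models2} and \ref{models1}. They are distinguished by their types and monodromy orbits.
\qed

\subsection{Proof of Theorem \ref{pencils}}
Let $f\colon X\to S^2$ be the LF of the pencil, with sections $S_1,\dots,S_k$. By Theorem~\ref{main}, we may assume that $f$ is holomorphic for a complex structure $J_0$ with K\"ahler form $\Omega_0$. We straighten the sections by the argument that Bhupal and Finashin \cite[\S5]{BF} give for rational elliptic surfaces, and attribute to Shevchishin.

Consider the almost complex structures that agree with $J_0$ near the critical points and make $f$ holomorphic. They form a connected space, which contains a structure $J_1$ making all $S_j$ holomorphic. A path $J_t$ from $J_0$ to $J_1$ in this space is tamed by $\Omega_0+m\,f^*\tau$ for large $m$. Each $S_j$ is a symplectic sphere of square $-1$ for this form, so its class has a stable $J_t$-holomorphic representative for every $t$.

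The normalization of every component of a fibre has positive genus. So there are no nonconstant $J_t$-spheres in the fibres. Hence the representative has a single component, of degree one over the base, and is a section. It is unique and depends smoothly on $t$. By positivity of intersections, the $k$ sections stay disjoint. This isotopy extends to an ambient isotopy preserving each fibre, which carries the $S_j$ to holomorphic sections. Thus the pencil is holomorphic.

The classes $K_X$ and $\Phi$ span an indefinite plane, whose orthogonal complement is negative definite. So only finitely many classes $e$ satisfy $e^2=K_X\cdot e=-1$ and $e\cdot\Phi=1$. Each contains at most one holomorphic section, and there are only seven fibrations. This proves finiteness.

Finally, consider any genus-two pencil with $k\ge3$ base points. A smooth member is a symplectic surface of square $k$, on which the first Chern class takes the value $k-2>0$. A symplectic $4$-manifold containing such a surface is rational or ruled \cite{MS}.
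\qed

\section{Concluding remarks}

\subsection{The remaining fibrations with $b_2^+=1$ and $K^2<0$}
The assumption $H_1(X;\Z/2)=0$ was used only in Proposition~\ref{lambda2}, to discard two possibilities. These are type $(16,2)$ with orbits $4+1+1$, and type $(14,3)$ with orbits $4+2$. In both, the component of degree four has class $-2K$. It therefore has degree four over every ruling of $Y$, and it meets every exceptional class twice. So the blow-downs of Section~\ref{second} have no analogue, and we do not classify these fibrations. Their total spaces are not rational or ruled.

\subsection{More reducible fibres}
The surface $Y$ has $K^2=8-2s$, and for $\lambda=2$ we have $-K\cdot B=16-4s$. Both numbers cease to be positive at $s=4$. This is exactly where non-holomorphic fibrations appear: the twisted fibre sums of two copies of Case V constructed in \cite{OS} have type $(12,4)$. It is natural to ask whether every genus-two LF with at most three reducible fibres is holomorphic, whatever the value of $\lambda$.

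\begin{thebibliography}{GoS}

\bibitem[Ba]{Ba} R. \.I. Baykur, \emph{Inequivalent Lefschetz fibrations and surgery equivalence of symplectic 4-manifolds}, J. Symplectic Geom. 14 (2016).

\bibitem[BK]{BK} R. \.I. Baykur and M. Korkmaz, \emph{Small Lefschetz fibrations and exotic 4-manifolds}, Math. Ann. 367 (2017).

\bibitem[BF]{BF} M. Bhupal and S. Finashin, \emph{Monodromy factorizations of lines on del Pezzo surfaces}, arXiv:2503.23382.

\bibitem[BH]{BH} J. Birman and H. Hilden, \emph{On the mapping class groups of closed surfaces as covering spaces}, Ann. of Math. Studies 66 (1971).

\bibitem[CM]{CM} K. Cieliebak and K. Mohnke, \emph{Symplectic hypersurfaces and transversality in Gromov--Witten theory}, J. Symplectic Geom. 5 (2007).

\bibitem[EG]{EG} H. Endo and Y. Gurtas, \emph{Lantern relations and rational blowdowns}, Proc. Amer. Math. Soc. 138 (2010).

\bibitem[Fu]{Fu} T. Fuller, \emph{Hyperelliptic Lefschetz fibrations and branched covering spaces}, Pacific J. Math. 196 (2000).

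\bibitem[GS]{GS} M. Golla and L. Starkston, \emph{The symplectic isotopy problem for rational cuspidal curves}, Compos. Math. 158 (2022).

\bibitem[GoS]{GoS} R. Gompf and A. Stipsicz, \emph{4-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem[Ha]{Ha} B. Harbourne, \emph{Anticanonical rational surfaces}, Trans. Amer. Math. Soc. 349 (1997).

\bibitem[Ho]{Ho} E. Horikawa, \emph{On algebraic surfaces with pencils of curves of genus two}, in Complex Analysis and Algebraic Geometry, Iwanami Shoten, 1977.

\bibitem[Hu]{Hu} E. Huang, \emph{Equivalent genus-2 factorizations of type $(4,3)$}, arXiv:2602.20451.

\bibitem[KK]{KK} V. Kharlamov and Vik. Kulikov, \emph{On braid monodromy factorizations}, Izv. Math. 67 (2003).

\bibitem[LM]{LM} F. Lalonde and D. McDuff, \emph{The classification of ruled symplectic 4-manifolds}, Math. Res. Lett. 3 (1996).

\bibitem[LS]{LS} S. E. B. Lee and C. A. Serv\'an, \emph{Infinitely many Lefschetz pencils on ruled surfaces}, arXiv:2602.10051.

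\bibitem[LL]{LL} T.-J. Li and A.-K. Liu, \emph{Uniqueness of symplectic canonical class, surface cone and symplectic cone of 4-manifolds with $b^+=1$}, J. Differential Geom. 58 (2001).

\bibitem[Ma]{Ma} Y. Matsumoto, \emph{Lefschetz fibrations of genus two: a topological approach}, in Topology and Teichm\"uller Spaces, World Scientific, 1996.

\bibitem[Mc]{Mc} D. McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds}, J. Amer. Math. Soc. 3 (1990).

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{A survey of symplectic 4-manifolds with $b^+=1$}, Turkish J. Math. 20 (1996).

\bibitem[Mo]{Mo} B. Moishezon, \emph{Complex surfaces and connected sums of complex projective planes}, Lecture Notes in Math. 603, Springer, 1977.

\bibitem[OS]{OS} B. Ozbagci and A. Stipsicz, \emph{Noncomplex smooth 4-manifolds with genus-2 Lefschetz fibrations}, Proc. Amer. Math. Soc. 128 (2000).

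\bibitem[Sa]{Sa} Y. Sato, \emph{The necessary condition on the fiber-sum decomposability of genus-2 Lefschetz fibrations}, Osaka J. Math. 47 (2010).

\bibitem[ST1]{ST1} B. Siebert and G. Tian, \emph{On hyperelliptic $C^\infty$-Lefschetz fibrations of four-manifolds}, Commun. Contemp. Math. 1 (1999).

\bibitem[ST2]{ST2} B. Siebert and G. Tian, \emph{On the holomorphicity of genus two Lefschetz fibrations}, Ann. of Math. 161 (2005).

\bibitem[W]{W} C. Wendl, \emph{Holomorphic curves in low dimensions}, Lecture Notes in Math. 2216, Springer, 2018.

\bibitem[X]{X} G. Xiao, \emph{Surfaces fibr\'ees en courbes de genre deux}, Lecture Notes in Math. 1137, Springer, 1985.

\end{thebibliography}

\end{document}
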